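\documentclass[10pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Lring}{\mathcal{L}_{\rm ring}}
\newcommand{\Lval}{\mathcal{L}_{\rm val}}
\newcommand{\ThE}{{\rm Th}_\exists}
\newcommand{\ls}[1]{(\!(#1)\!)}
\newcommand{\ps}[1]{[\![#1]\!]}

\title{The existential theory of $\mathbb{F}_q(\!(t)\!)$ by composing valuations}
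\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Under a consequence of local uniformization known as (R4), Anscombe, Dittmann
and Fehm axiomatized the existential theory of an equicharacteristic henselian
valued field with a named uniformizer in terms of its residue field. We give a
simpler proof of their theorem, in its general form with parameters. The
valuation to which (R4) is applied is constructed directly, by composing a
coarsening of the given valuation with valuations at smooth points. The proof
needs neither saturated models nor chains of elementary extensions, and it
chooses coefficient fields only in complete rings.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Hilbert's tenth problem for a field $K$ is to test algorithmically whether
polynomial equations with coefficients in a given subfield can be solved in
$K$. For the local field $\FF_q\ls{t}$ of characteristic $p$, the state of the
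problem depends on the coefficients. If they lie in $\FF_p$, Anscombe and Fehm
\cite{AF16} gave an algorithm. If $t$ is allowed as well, the known algorithms
are conditional. The first one is the following:

\begin{theorem}[Denef--Schoutens {\cite[Theorem 4.3]{DS}}]
If singularities can be resolved in characteristic $p$, then solvability in
$\FF_q\ls{t}$ of polynomial systems over $\FF_p(t)$ is decidable.
\end{theorem}

Anscombe, Dittmann and Fehm \cite{ADF} weakened the hypothesis and derived the
algorithm from an axiomatization. We need some terminology to state their result.

\begin{definition}
For a valued field $(K,v)$ we write $\cO_v$ for the valuation ring and $Kv$ for
the residue field. An element whose value is the least positive one is a
\emph{uniformizer}. The language $\Lval$ consists of the ring language $\Lring$
and a predicate $\cO$ for the valuation ring. We add a constant $\varpi$ for a
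uniformizer, or constants for the elements of a subfield $C$, by writing
$\Lval(\varpi)$, $\Lring(C)$, and so on, and $\ThE$ denotes the existential
theory. A field $L$ is \emph{large} if it is existentially closed in
$L\ls{t}$. A \emph{rational valuation} on a field extension $N/L$ is a
valuation on $N$ that is trivial on $L$ and has residue field $L$.
\end{definition}

The hypothesis of \cite{ADF} is:
\begin{enumerate}
\item[(R4)] If $L$ is large and $N/L$ has a rational valuation, then $L$ is
existentially closed in $N$.
\end{enumerate}
It follows from local uniformization \cite[Proposition 2.3]{ADF}. To our
knowledge it is open in general; see \cite{KK} for recent progress.

\begin{theorem}[Anscombe--Dittmann--Fehm {\cite[Theorem 1.5]{ADF}}]\label{thm:intro}
Suppose that {\rm (R4)} holds, and let $\pi$ be a uniformizer of an
equicharacteristic henselian valued field $(K,v)$. Each existential or
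universal $\Lval(\varpi)$-sentence true in $(K,v,\pi)$ follows from axioms
saying that
\begin{enumerate}[(i)]
\item the valuation is henselian and equicharacteristic,
\item $\varpi$ is a uniformizer, and
\item the residue field satisfies all existential and all universal
$\Lring$-sentences true in $Kv$.
\end{enumerate}
Consequently $\ThE(K,v,\pi)$ is Turing reducible to $\ThE(Kv)$.
\end{theorem}

\begin{corollary}[{\cite[Corollary 1.6]{ADF}}]\label{cor:intro}
Under {\rm (R4)}, solvability in $\FF_q\ls{t}$ of polynomial systems over
$\FF_q(t)$ is decidable.
\end{corollary}

The main theorem of that paper, \cite[Theorem 4.12]{ADF}, is a stronger version
with parameters from an excellent discretely valued subfield, and for this
version (R4) is necessary \cite[Remark 4.17]{ADF}. The aim of this note is to
give a simpler proof of the stronger version, which is Theorem~\ref{thm:main}
below.

The task is to transfer existential sentences from one such field $(K,v)$ to
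another one $(L,w)$. The valuation $v$ has a coarsening $v^+$ whose residue
field $Kv^+$ is discretely valued, but $K$ does not come with a copy of $Kv^+$
over which $v^+$ would be rational. In \cite{ADF} such a copy is produced as
follows. Both fields are saturated, which makes $Kv^+$ and $Lw^+$ complete. A
compactness argument lifts these residue fields to further elementary
extensions. As this enlarges the residue fields, the construction is repeated
along infinite chains, and (R4) is applied at the limit of each chain. The
later treatments known to us, \cite{AF26} for fragments of the existential
theory and \cite{Dittmann} for formally smooth valuation rings, take the same
route.

We leave $K$ as it is and apply (R4) on the side of $L$. By Hensel's lemma,
each finitely generated subfield of $Kv^+$ has a smooth $L$-point
(Section~\ref{sec:points}). Smooth points give rational valuations, and an
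ultraproduct of these, composed with $v^+$, is a rational valuation on a
compositum of $K$ with an ultrapower $L^*$ of $L$ (Section~\ref{sec:rational}).
So by (R4), equations solvable in $K$ are solvable in $L^*$, and hence in $L$
(Section~\ref{sec:axioms}). Saturation, the completeness of $Kv^+$ and the
theory of sections in \cite[Lemma 4.4--Corollary 4.6]{ADF} all disappear, and
the only model theory in the transfer is {\L}o\'s's theorem.

Our proofs quote no result of \cite{ADF}, but we take from it the use of $v^+$,
of Cohen's theorem and of Julia Robinson's formula, as well as the final step
from the transfer to the axiomatization. Solving congruences in the residue
field and lifting the solutions is the method of Greenberg \cite{Greenberg},
used in this context in \cite{DS}. The rational valuation at a smooth point is
classical \cite[Corollary A2]{JR}, and Lemma~\ref{lem:compose} rests on the
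usual argument for Gauss extensions. What we have not found elsewhere is the
combination of these in Section~\ref{sec:rational}.

\section{Smooth points}\label{sec:points}

\noindent
In this section and in Section~\ref{sec:axioms}, $(C,u)$ is an
equicharacteristic valued field with value group $\mathbb{Z}$ and uniformizer
$\pi$. We put $R=\cO_u$ and $k_0=Cu$, and we assume that $R$ is
\emph{excellent}, which means that the completion of $C$ is separable over $C$.
Basic facts on separable and regular extensions \cite[Section 2.6]{FJ} are used
freely.

\begin{definition}
A valued field $(K,v)$ is \emph{admissible} if it is a henselian extension of
$(C,u)$ with uniformizer $\pi$, and $Kv/k_0$ is separable.
\end{definition}

Let $(K,v)$ be admissible, with residue field $k$. Since the multiples of
$v(\pi)$ form a convex subgroup, $\cO_v[1/\pi]$ is the valuation ring of a
coarsening $v^+$ of $v$, with maximal ideal $\mathfrak{p}=\bigcap_n\pi^n\cO_v$.
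This coarsening is trivial on $C$, and it is henselian
\cite[Corollary 4.1.4]{EP}. The ring $S=\cO_v/\mathfrak{p}$ is a discrete
valuation ring containing $R$, with uniformizer $\pi$, residue field $k$ and
fraction field $Kv^+$.

Cohen's theorem \cite[Theorem 28.3]{Matsumura} says that in a complete
noetherian local ring, a subfield over which the residue field is separable
lies in a coefficient field. Applying it to the prime field in $\hat R$, we
identify $\hat R$ with $k_0\ps{\pi}$ once and for all. Applying it to
$k_0\subseteq\hat S$, we extend this to an identification $\hat S=k\ps{\pi}$.
In particular, for every $n$,
\begin{equation}\label{eq:cohen}
 \cO_v/\pi^n\cO_v=S/\pi^nS=k[\pi]/(\pi^n)
 \quad\text{as algebras over}\quad R/\pi^nR=k_0[\pi]/(\pi^n).
\end{equation}

\begin{lemma}\label{lem:separable}
If $(K,v)$ is admissible, then $Kv^+/C$ is separable.
\end{lemma}

\begin{proof}
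We may assume that the characteristic is $p>0$. As $Kv^+\subseteq k\ls{\pi}$
and $k_0\ls{\pi}/C$ is separable, it suffices to show that
$k\ls{\pi}/k_0\ls{\pi}$ is separable. So let $c_1,\dots,c_r\in k_0\ps{\pi}$ be
linearly independent over $k_0\ls{\pi}^p$, and suppose that $\sum_ic_ix_i^p=0$
with $x_i\in k\ps{\pi}$. Choose a basis $(b_j)$ of $k/k_0$ and write
$x_i=\sum_jb_jx_{ij}$ with $x_{ij}\in k_0\ps{\pi}$, the sum being finite modulo
each power of $\pi$. Then
\[
 \sum_jb_j^p\sum_ic_ix_{ij}^p=0.
\]
The $b_j^p$ are linearly independent over $k_0$, because $k/k_0$ is separable.
Comparing coefficients, each inner sum is zero. Hence all $x_{ij}$ vanish, and
so do all $x_i$.
\end{proof}

\begin{definition}\label{def:smooth}
Let $F$ and $L$ be extensions of a field $C$. We say that $F/C$ \emph{has a
smooth $L$-point} if $F=C(\underline x,y)$, where $\underline x=(x_1,\dots,x_d)$
is algebraically independent over $C$, and there are $f\in C[\underline X,Y]$
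and $(\underline a,b)\in L^{d+1}$ such that $f(\underline x,Y)$ is an
irreducible polynomial over $C(\underline x)$ with root $y$, and
$f(\underline a,b)=0\neq\frac{\partial f}{\partial Y}(\underline a,b)$.
\end{definition}

\begin{proposition}\label{prop:points}
Let $(K,v)$ and $(L,w)$ be admissible, with
$\ThE(Kv,k_0)\subseteq\ThE(Lw,k_0)$. Then every finitely generated
subextension $F/C$ of $Kv^+/C$ has a smooth $L$-point.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:separable} we have $F=C(\underline x,y)$ for a separating
transcendence basis $\underline x$ and a primitive element $y$. Multiplying by
powers of $\pi$, we take them in $S$. Clear denominators in the minimal
polynomial of $y$ over $C(\underline x)$ to obtain $f\in R[\underline X,Y]$,
and let $g=\partial f/\partial Y$. Then $g(\underline x,y)\neq0$, so it divides
some $\pi^m$ in $S$. The congruences
\[
 f(\underline X,Y)\equiv0,\qquad Z\cdot g(\underline X,Y)\equiv\pi^m
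 \pmod{\pi^{2m+1}}
\]
therefore have a solution in $S$. By \eqref{eq:cohen} and comparison of
coefficients, they amount to finitely many polynomial equations over $k_0$, to
be solved in the residue field, and these equations are the same for $K$ and
for $L$. Hence the congruences have a solution $(\underline a,b_0,z)$ in
$\cO_w$. It satisfies
\[
 w(f(\underline a,b_0))>2m\,w(\pi)\geq2\,w(g(\underline a,b_0)).
\]
By Hensel's lemma \cite[Theorem 4.1.3]{EP} there is $b\in\cO_w$ with
$f(\underline a,b)=0$ and $w(b-b_0)>w(g(\underline a,b_0))$. Since $b-b_0$
divides $g(\underline a,b)-g(\underline a,b_0)$ in $\cO_w$, we get
$g(\underline a,b)\neq0$.
\end{proof}

\section{Rational valuations}\label{sec:rational}

\noindent
In this section $C$ is an arbitrary field. For extensions $E$ and $L$ of $C$
inside a common field, $E$ is \emph{free} from $L$ if elements of $E$ that are
algebraically independent over $C$ remain so over $L$. For this it suffices
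that one transcendence basis of $E/C$ remains independent over $L$. If $E/C$ is
regular and free from $L$, then $E$ and $L$ are linearly disjoint over $C$
\cite[Lemma 2.6.7]{FJ}.

\begin{lemma}\label{lem:ultra}
Let $E$ and $L$ be extensions of $C$ such that every finitely generated
subextension of $E/C$ has a smooth $L$-point. Then there are an ultrapower
$L^*$ of $L$, an extension $M/L^*$ with a rational valuation, and a
$C$-embedding $E\to M$ whose image is free from $L^*$.
\end{lemma}

\begin{proof}
Let $F/C$ be a finitely generated subextension, with $\underline x$, $y$, $f$,
$\underline a$, $b$ as in Definition~\ref{def:smooth}, and put
$M_F=L\ls{s_1}\cdots\ls{s_d}$. The composite of the $s_j$-adic valuations is a
rational valuation on $M_F/L$. By Hensel's lemma, the simple root $b$ of
$f(\underline a,Y)$ lifts to a root $\beta\in L\ps{s_1,\dots,s_d}\subseteq M_F$
of $f(\underline a+\underline s,Y)$. The $a_j+s_j$ are algebraically
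independent over $L$. So $\underline x\mapsto\underline a+\underline s$,
$y\mapsto\beta$ defines a $C$-embedding $\iota_F\colon F\to M_F$ whose image is
free from $L$.

On the set of all these $F$, choose an ultrafilter that contains
$\{F\mid e\in F\}$ for each $e\in E$. Let $M$ be the ultraproduct of the valued
fields $M_F$, and $L^*\subseteq M$ the corresponding ultrapower of $L$. By
{\L}o\'s's theorem the valuation of $M$ is rational over $L^*$, and
$e\mapsto(\iota_F(e))_F$ is a $C$-embedding $E\to M$. A nontrivial polynomial
relation over $L^*$ between the images of $e_1,\dots,e_r\in E$ gives, for
almost all $F$, one over $L$ between the $\iota_F(e_i)$. In that case the $e_i$
are algebraically dependent over $C$. So the image of $E$ is free from $L^*$.
\end{proof}

\begin{lemma}\label{lem:compose}
Let $\nu$ be a henselian valuation on a field $K$, trivial on $C\subseteq K$,
whose residue field $E$ is separable over $C$. Let $C\subseteq L\subseteq M$ be
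fields such that $M/L$ has a rational valuation $\mu$, and suppose that $E$
embeds over $C$ into $M$ with image free from $L$. Then $K$ embeds over $C$
into an extension $N$ of $L$ such that $N/L$ has a rational valuation.
\end{lemma}

\begin{proof}
View $E$ as a subfield of $M$, and let $C'$ be the algebraic closure of $C$ in
$E$. As $\mu$ is trivial on the algebraic extension $LC'$ of $L$ and has
residue field $L$, we have $C'\subseteq L$. As $C'/C$ is separable and $\nu$ is
henselian, the residue map identifies the algebraic closure of $C$ in $K$ with
$C'$. We may therefore replace $C$ by $C'$. Now $E/C$ is regular, so $E$ and
$L$ are linearly disjoint over $C$.

Let $A=\cO_\nu\otimes_CL\subseteq K\otimes_CL$, and define $\phi\colon A\to M$
by $\phi(a\otimes c)=\bar ac$, where $\bar a\in E$ is the residue of $a$. Write
a nonzero $z\in K\otimes_CL$ as $\sum_ja_j\otimes c_j$, with $a_j\in K^\times$
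and with the $c_j$ linearly independent over $C$, hence over $E$. Taking out an
$a_j$ of least value, we find that
\begin{equation}\label{eq:gauss}
 z=az_0\quad\text{with}\quad a\in K^\times,\quad z_0\in A,\quad\phi(z_0)\neq0.
\end{equation}
It follows that $K\otimes_CL$ is a domain. Let $N$ be its fraction field, and
$W\subseteq N$ the localization of $A$ at $\ker\phi$. By \eqref{eq:gauss}, each
element of $N^\times$ is the product of some $a\in K^\times$ and a unit of $W$,
and $a$ or $a^{-1}$ lies in $\cO_\nu\subseteq W$. So $W$ is a valuation ring of
$N$. It contains $L$, and $\phi$ identifies its residue field with
$EL\subseteq M$. Composing its valuation with $\mu|_{EL}$ gives a rational
valuation on $N/L$.
\end{proof}

\begin{remark}
If $E/C$ is finitely generated, Lemma~\ref{lem:ultra} needs no ultrapower. In
our application, however, $E/C$ may not even be separably generated, as the
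example $\FF_p\ls{t}/\FF_p(t)$ shows. One ultraproduct is enough because each
$M_F$ contains its entire residue field, a property that passes to $M$. An
ultraproduct of lifts to $K$ of finitely generated subfields of $E$ covers only
part of the new residue field in general, which is why the construction in
\cite{ADF} is iterated.
\end{remark}

\section{The axiomatization}\label{sec:axioms}

\noindent
We return to the setting of Section~\ref{sec:points}.

\begin{proposition}\label{prop:transfer}
Suppose that {\rm (R4)} holds. If $(K,v)$ and $(L,w)$ are admissible and
$\ThE(Kv,k_0)\subseteq\ThE(Lw,k_0)$, then
$\ThE(K,v,\pi,C)\subseteq\ThE(L,w,\pi,C)$.
\end{proposition}

\begin{proof}
We first remove the predicate $\cO$, following Julia Robinson \cite{Robinson}.
In every henselian valued field $(K,v)$ with uniformizer $\pi$,
\[
 x\in\cO_v\iff\exists y\,(y^2+y=\pi x^2),\qquad\quad
 x\notin\cO_v\iff\exists z\,(\pi xz=1\wedge z\in\cO_v).
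\]
Indeed, for $x\in\cO_v$ Hensel's lemma provides $y$. For $v(x)<0$, a solution
$y$ would have $v(y)<0$ and $v(\pi)=2v(y/x)$, contrary to the minimality of
$v(\pi)$. The second equivalence is clear. As $\pi\in C$, it is thus enough to
show that an existential $\Lring(C)$-sentence $\varphi$ true in $K$ is true
in $L$.

By Proposition~\ref{prop:points}, Lemma~\ref{lem:ultra} applies to $E=Kv^+$ and
yields an ultrapower $L^*$ and an extension $M/L^*$. By
Lemma~\ref{lem:separable}, we can apply Lemma~\ref{lem:compose} to $\nu=v^+$
and $M/L^*$. So $K$ embeds over $C$ into a field $N$ such that $N/L^*$ has a
rational valuation, and $\varphi$ holds in $N$. Every field with a nontrivial
henselian valuation is large \cite{Pop}, and $L^*$ is such a field. By (R4),
$\varphi$ holds in $L^*$, and therefore in $L$.
\end{proof}

For the statement on decidability, suppose that $C$ is countable and fix a
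surjection $\mathbb{N}\to C$. We code an element of $C$ by its least index, and
an element of $Cu$ by the least index of a lift to $\cO_u$.

\begin{theorem}[{\cite[Theorem 4.12]{ADF}}]\label{thm:main}
Suppose that {\rm (R4)} holds. Let $(C,u)$ be an equicharacteristic valued
field with value group $\mathbb{Z}$, uniformizer $\pi$ and excellent valuation
ring. Let $(K,v)$ be a henselian extension with uniformizer $\pi$ and with
$Kv/Cu$ separable. Each existential or universal $\Lval(\varpi,C)$-sentence
true in $(K,v,\pi,C)$ follows from
\begin{enumerate}[(i)]
\item the quantifier-free diagram of $(C,u,\pi)$,
\end{enumerate}
together with axioms saying that
\begin{enumerate}[(i),start=2]
\item the valuation is henselian and equicharacteristic,
\item $\varpi$ is a uniformizer, and
\item the residue field satisfies all existential and all universal
$\Lring(Cu)$-sentences true in $Kv$.
\end{enumerate}
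If $C$ is countable, then $\ThE(K,v,\pi,C)$ is decidable with oracles for the
diagram {\rm (i)} and for $\ThE(Kv,Cu)$.
\end{theorem}

\begin{proof}
A model $(L,w)$ of (i)--(iv) is a henselian extension of $(C,u)$ with
uniformizer $\pi$, and $\ThE(Lw,k_0)=\ThE(Kv,k_0)$. In characteristic $p>0$,
let $c_1,\dots,c_r\in k_0$ be linearly independent over $k_0^p$. The equation
$\sum_ic_iX_i^p=0$ has no nonzero solution in $Kv$, hence none in $Lw$. So
$Lw/k_0$ is separable, and $(L,w)$ is admissible.
Proposition~\ref{prop:transfer}, used in both directions, shows that the two
fields satisfy the same existential $\Lval(\varpi,C)$-sentences, and thus the
same universal ones. This proves the first claim.

With the two oracles one can enumerate the axioms (i)--(iv), and hence their
formal consequences. Given an existential sentence, either it or its negation
appears in this enumeration, by the first claim and the completeness theorem.
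The one that appears is the one that holds in $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro} and Corollary~\ref{cor:intro}]
For a perfect field $k_0$, the $\pi$-adic valuation ring of $C=k_0(\pi)$ is
excellent: in characteristic $p>0$ the extension $C^{1/p}=C(\pi^{1/p})$ has
degree $p$, and $\pi$ is not a $p$-th power in the completion. Moreover, every
extension of $k_0$ is separable. If $k_0$ is $\mathbb{Q}$ or a finite field,
the diagram of $C$ with this valuation is decidable for the usual enumeration.

For Theorem~\ref{thm:intro}, let $k_0$ be the prime field of $K$. A model of
the axioms listed there has the same characteristic as $K$, its valuation is
trivial on $k_0$, and so it contains $k_0(\varpi)$ with the $\varpi$-adic
valuation. Since constants for elements of the prime field can be eliminated,
it expands to a model of the axioms of Theorem~\ref{thm:main} for
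$C=k_0(\pi)$. Both claims now follow from that theorem.

For Corollary~\ref{cor:intro}, apply Theorem~\ref{thm:main} to $C=\FF_q(t)$ and
$K=\FF_q\ls{t}$. The residue field is finite, so both oracles are computable.
\end{proof}

\begin{remark}
The embedding $K\to N$ in the proof of Proposition~\ref{prop:transfer} exists
unconditionally. The hypothesis (R4) enters that proof once, with an ultrapower
of $L$ as the large field.
\end{remark}

\begin{thebibliography}{99}
\footnotesize

\bibitem{ADF}
S.~Anscombe, P.~Dittmann and A.~Fehm.
Axiomatizing the existential theory of $\FF_q\ls{t}$.
\emph{Algebra Number Theory} 17(11):2013--2032, 2023.

\bibitem{AF16}
S.~Anscombe and A.~Fehm.
The existential theory of equicharacteristic henselian valued fields.
\emph{Algebra Number Theory} 10(3):665--683, 2016.

\bibitem{AF26}
S.~Anscombe and A.~Fehm.
Existential fragments of theories of henselian valued fields.
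arXiv:2601.17395, 2026.

\bibitem{DS}
J.~Denef and H.~Schoutens.
On the decidability of the existential theory of $\FF_p\ps{t}$.
In \emph{Valuation theory and its applications, Vol.~II},
Fields Inst. Commun. 33, pages 43--60. Amer. Math. Soc., 2003.

\bibitem{Dittmann}
P.~Dittmann.
Existential theories of henselian valued fields under a formal smoothness
assumption. arXiv:2602.20736, 2026.

\bibitem{EP}
A.~J.~Engler and A.~Prestel.
\emph{Valued fields}. Springer, 2005.

\bibitem{FJ}
M.~D.~Fried and M.~Jarden.
\emph{Field arithmetic}. Third edition, Springer, 2008.

\bibitem{Greenberg}
M.~J.~Greenberg.
Rational points in Henselian discrete valuation rings.
\emph{Publ. Math. IH\'ES} 31:59--64, 1966.

\bibitem{JR}
M.~Jarden and P.~Roquette.
The Nullstellensatz over $\mathfrak{p}$-adically closed fields.
\emph{J. Math. Soc. Japan} 32:425--460, 1980.

\bibitem{KK}
H.~Knaf and F.-V.~Kuhlmann.
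Large imperfect fields are existentially closed in function fields after finite
constant extension. arXiv:2606.01310, 2026.

\bibitem{Matsumura}
H.~Matsumura.
\emph{Commutative ring theory}. Cambridge University Press, 1986.

\bibitem{Pop}
F.~Pop.
Henselian implies large.
\emph{Ann. of Math.} 172:2183--2195, 2010.

\bibitem{Robinson}
J.~Robinson.
The decision problem for fields.
In \emph{The theory of models}, pages 299--311. North-Holland, 1965.

\end{thebibliography}

\end{document}
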